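\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Self-similar blow-up for the supercritical parabolic Hardy-H\'enon equation by a rotation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Iagar, Mu\~{n}oz and S\'anchez: the equation
$$
\partial_tu=\Delta u+|x|^{\sigma}u^p, \quad x\in\real^N, \quad N\geq3,
$$
has at least $k$ self-similar blow-up solutions whenever
$$
\sigma\geq4k-2, \quad p>p_S(\sigma):=\frac{N+2\sigma+2}{N-2}.
$$
We shoot from infinity and record the angle through which the solution turns around the singular steady state before its energy vanishes. This angle is a continuous function of the shooting parameter, and each positive multiple of $2\pi$ in its range yields a profile. The intermediate value theorem thus gives all $k$ profiles at once. Only elementary facts about differential equations are used. The existence theorems of the same authors for $\sigma\in(0,2)$ and $\sigma\in(-2,0)$ are recovered as well.
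\end{abstract}

\section{Introduction}

Backward self-similar solutions are the basic examples of finite time blow-up for the equation
\begin{equation}\label{eq.hom}
\partial_tu=\Delta u+u^p, \quad p>1.
\end{equation}
For $N\geq3$, the number of their positive, bounded, radial profiles is governed by three exponents. Up to the \emph{Sobolev exponent} $(N+2)/(N-2)$ the only profile is constant \cite{GK85}. Between this value and the \emph{Joseph-Lundgren exponent} \cite{JL73}, which is finite for $N\geq11$, there are infinitely many. Non-constant profiles persist below the \emph{Lepin exponent} $1+6/(N-10)$ \cite{Le90} and do not exist above it \cite{Mi09}. We refer to \cite{PQ20} for the history and for finer counts.

\medskip

\noindent \textbf{The Hardy-H\'enon equation.} A power weight can remove the last threshold. Consider
\begin{equation}\label{eq1}
\partial_tu=\Delta u+|x|^{\sigma}u^p,
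\end{equation}
where, throughout the paper,
\begin{equation}\label{range}
N\geq3, \quad \sigma>-2, \quad p>p_S(\sigma):=\frac{N+2\sigma+2}{N-2}, \quad m:=\frac{\sigma+2}{p-1}.
\end{equation}
The function $u(x,t)=(T-t)^{-m/2}f(|x|(T-t)^{-1/2})$ solves Eq. \eqref{eq1} when its profile $f>0$ solves
\begin{equation}\label{SSODE}
f''+\left(\frac{N-1}{\xi}-\frac{\xi}{2}\right)f'-\frac{m}{2}f+\xi^{\sigma}f^p=0, \quad \xi>0.
\end{equation}
One solution of \eqref{SSODE} is the singular steady state
$$
U(\xi)=C(\sigma)\xi^{-m}, \quad C(\sigma)=[m(N-2-m)]^{1/(p-1)}.
$$
Filippas and Tertikas \cite{FT00} found infinitely many regular profiles for $p_S(\sigma)<p<p_{JL}(\sigma)$, where $p_{JL}(\sigma)=\infty$ if $N\leq10+4\sigma$ and otherwise
$$
p_{JL}(\sigma)=1+\frac{2(\sigma+2)}{N-4-\sigma-\sqrt{(2N+\sigma-2)(\sigma+2)}}>p_S(\sigma).
$$
Iagar, Mu\~{n}oz and S\'anchez \cite{IMS} treated $p>p_{JL}(\sigma)$ and discovered that no upper bound on $p$ is needed when $\sigma\geq2$. Our purpose is to give a simple, self-contained proof of their result.

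\medskip

\noindent \textbf{Main results.} For $p>p_{JL}(\sigma)$, the three statements below are Theorems 1.1--1.3 of \cite{IMS}, with the intersection numbers made explicit in the first one. The proofs given here do not need that restriction, so we assume only \eqref{range}. The first statement is the main one.

\begin{theorem}\label{th.large}
Let $k\geq1$ be an integer and $\sigma\geq4k-2$. For every $p>p_S(\sigma)$, Eq. \eqref{SSODE} has $k$ different positive solutions $f_1,\dots,f_k$, each of which satisfies
\begin{equation}\label{peak}
f(0)>0, \quad f'(0)=0, \quad \lim_{\xi\to\infty}\xi^{m}f(\xi)\in(0,C(\sigma)).
\end{equation}
The function $f_j-U$ has exactly $2j$ zeros in $(0,\infty)$.
\end{theorem}

For $0\leq\sigma<2$ put
$$
p_L(\sigma):=\frac{(2-\sigma)(N+\sigma-4)}{N(2-\sigma)-2(10-\sigma)}
$$
if the denominator is positive, and $p_L(\sigma):=\infty$ otherwise.

\begin{theorem}\label{th.small}
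If $0\leq\sigma<2$ and $p_S(\sigma)<p<p_L(\sigma)$, then Eq. \eqref{SSODE} has a positive solution satisfying \eqref{peak}.
\end{theorem}

For $-2<\sigma<0$ put
$$
\overline{p_L}(\sigma):=\frac{\sigma(N-2+\sigma)}{\sigma(N-2)+4}
$$
if the denominator is negative, and $\overline{p_L}(\sigma):=\infty$ otherwise.

\begin{theorem}\label{th.neg}
If $-2<\sigma<0$, $N\geq2(2-\sigma)/(\sigma+2)$ and $p_S(\sigma)<p<\overline{p_L}(\sigma)$, then Eq. \eqref{SSODE} has a positive decreasing solution with
$$
0<f(0)<\infty, \quad \lim_{\xi\to\infty}\xi^{m}f(\xi)\in(C(\sigma),\infty).
$$
\end{theorem}

\noindent \textbf{Discussion about the method.} In \cite{IMS}, Eq. \eqref{SSODE} is turned into a three-dimensional autonomous system. The proof classifies its finite and infinite equilibria, computes center manifolds, determines the connections in the invariant planes, and follows orbits along chains of saddles. It also relies on a theorem of Lepin \cite{Le89} on the zeros of the linearized equation. The recent extension to quasilinear diffusion \cite{ISS} takes the same route. Here the phase space analysis is replaced by the continuity of one real function, the angle $\Theta$ of Lemma \ref{lem.angle}. Lepin's theorem is replaced by reading off the diagonal of a triangular matrix.

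Several ingredients are classical. Shooting from infinity and linearizing at $U$ go back to Lepin \cite{Le90} and are used in \cite[Section 12]{GV97} and \cite{IMS}. A fixed point construction like Lemma \ref{lem.shoot} appears in \cite[Section 3.2]{PQ20}. The energy is the usual one in Emden-Fowler variables. Together with a polar angle that counts intersections, it is used for wave equations in \cite{BMW,DD}. The idea that an excursion away from a saddle changes the energy by a definite amount is familiar from the construction of nodal bound states \cite{MTW}. Lemma \ref{lem.osc} combines Picone's identity with a variant of the Laguerre polynomial structure of the linearization at $U$ (see \cite{HV94} and \cite[Section 2]{PQ20}). The strip in Section \ref{sec.neg} and the transversality on its boundary are taken from \cite[Section 4]{IMS}, and are reproved below.

The step that shortens the proof, and that we have not seen used for this problem, is to stop each solution on the zero energy level. The integer count of intersections is then replaced by a continuous quantity, and what the solution does after it is stopped is irrelevant.

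\medskip

\noindent \textbf{Structure of the paper.} Section \ref{sec.osc} constructs the shooting family and its angle. Section \ref{sec.large} bounds the angle from below near $U$ and proves Theorems \ref{th.large} and \ref{th.small}. Section \ref{sec.neg} is needed only for Theorem \ref{th.neg}.

\section{A nonlinear oscillator}\label{sec.osc}

Set
\begin{equation}\label{coefs}
A:=N-2-2m, \quad L:=m(A+m), \quad B:=(p-1)L=(\sigma+2)(A+m).
\end{equation}
The condition $p>p_S(\sigma)$ says that $A>0$. The substitution
\begin{equation}\label{change}
f(\xi)=U(\xi)v(s), \quad s=-\ln\xi,
\end{equation}
transforms \eqref{SSODE}, for positive solutions, into
\begin{equation}\label{ODE}
v''=a(s)v'-h(v), \quad a(s):=A-\tfrac12e^{-2s}, \quad h(v):=L(|v|^{p-1}-1)v.
\end{equation}
Thus $s=-\infty$ corresponds to $\xi=\infty$, and $v\equiv1$ corresponds to $U$. Equivalently,
$$
(\rho v')'=-\rho h(v), \quad \rho(s):=\exp\left(-As-\tfrac14e^{-2s}\right).
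$$
The energy
$$
E:=\tfrac12(v')^2+H(v), \quad H(v):=L\left(\frac{|v|^{p+1}}{p+1}-\frac{v^2}{2}\right),
$$
satisfies
\begin{equation}\label{energy}
E'=a(s)(v')^2.
\end{equation}
The function $H$ is coercive, vanishes at $0$, decreases on $[0,1]$, and attains its minimum only at $\pm1$. The coefficient $a$ increases from $-\infty$ to $A$, and we denote its zero by $s_0$.

\subsection{Shooting from infinity}

\begin{lemma}\label{lem.shoot}
There are solutions $v_\ell$, $\ell\geq0$, of \eqref{ODE} on $\real$ such that $(v_\ell,v_\ell')\to(\ell,0)$ as $s\to-\infty$, $v_0\equiv0$ and $v_1\equiv1$. The pair $(v_\ell,v_\ell')$ depends continuously on $\ell$, uniformly on each half-line $(-\infty,S]$.
\end{lemma}

\begin{proof}
If $e^{-2s}\geq4A$, then $\rho'(t)=-a(t)\rho(t)\geq\frac14e^{-2s}\rho(t)$ for $t\leq s$. Hence
\begin{equation}\label{kernel}
\frac{1}{\rho(s)}\int_{-\infty}^s\rho(t)\,dt\leq4e^{2s} \quad \text{whenever } e^{-2s}\geq4A.
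\end{equation}
We solve
\begin{equation}\label{integral}
v(s)=\ell-\int_{-\infty}^s\frac{1}{\rho(z)}\int_{-\infty}^z\rho(t)h(v(t))\,dt\,dz.
\end{equation}
Fix $R>0$. By \eqref{kernel}, if $S$ is sufficiently negative, the right-hand side is a contraction of the ball $\{\|v\|_\infty\leq R+1\}$ of $C((-\infty,S])$ into itself, uniformly for $\ell\in[0,R]$. Its unique fixed point $v_\ell$ solves \eqref{ODE}, is continuous in $\ell$, does not depend on $R$ near $-\infty$, and is constant for $\ell=0,1$. Differentiating \eqref{integral} gives the assertions about $v_\ell'$ on $(-\infty,S]$. Since $E'\leq2A(E-H(1))$, the solution extends to $\real$. Continuous dependence on initial data completes the proof.
\end{proof}

For $\ell\notin\{0,1\}$ the solution $v_\ell$ is not constant. By uniqueness, $(v_\ell,v_\ell')$ then never meets an equilibrium of \eqref{ODE}. In particular, the zeros of $v_\ell'$ and of $v_\ell-1$ are simple.

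\subsection{Behavior at the origin}

Where $v>0$, the function $w:=m+v'/v=-\xi f'(\xi)/f(\xi)$ solves
\begin{equation}\label{riccati}
w'=(N-2-w)w-r, \quad r:=\tfrac12e^{-2s}(w-m)+Lv^{p-1}.
\end{equation}

\begin{lemma}\label{lem.origin}
Let $\ell\notin\{0,1\}$. Suppose that $v=v_\ell$ is positive and bounded and that $|v'|\leq\sqrt{L}\,v$ on $\real$. Then $(v,v')\to(0,0)$ as $s\to\infty$, and the function $f$ in \eqref{change} has a limit $f(0)\in(0,\infty)$. If $\sigma\geq0$, then also $f'(\xi)=O(\xi)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
On $[s_0,\infty)$ the energy is bounded and increasing, so $\int_{s_0}^{\infty}(v')^2<\infty$ by \eqref{energy}. As $v''$ is bounded there, $v'\to0$. Thus $H(v)$ converges, and so does $v$, because the level sets of $H$ are finite. By \eqref{ODE} the limit is a zero of $h$. It is not $1$, since $\lim E\geq E(s_0)>H(1)$. Hence $v\to0$.

By hypothesis $w$ is bounded and
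$$
b:=N-2-w\geq c:=A+m-\sqrt{m(A+m)}>0.
$$
Integrating $w'=bw-r$ from $+\infty$, we obtain
\begin{equation}\label{wbound}
|w(s)|=\left|\int_s^{\infty}r(t)\exp\left(-\int_s^tb\right)dt\right|\leq\frac1c\sup_{t\geq s}|r(t)|.
\end{equation}
Since $r\to0$, this gives $v'/v\to-m$. Therefore $v$ decays exponentially, hence so does $r$, and by \eqref{wbound} so does $w$. But $w$ is the derivative of $\ln f$ with respect to $s$, so $f$ has a finite positive limit. Finally, this means that $v=O(e^{-ms})$, and for $\sigma\geq0$ we get $r=O(e^{-2s})$. Then \eqref{wbound} gives $w=O(\xi^2)$, that is, $f'(\xi)=O(\xi)$.
\end{proof}

\subsection{The angle at zero energy}

Let $0<\ell<1$. The energy $E_\ell$ of $v_\ell$ starts from $H(\ell)<0$, decreases until $s_0$ and increases strictly afterwards. Let $\tau(\ell)\in(s_0,\infty)$ be its unique zero, and put $\tau(\ell):=\infty$ if there is none. On $(-\infty,\tau(\ell))$ we have $E_\ell<0$, so $v_\ell$ cannot vanish, and
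\begin{equation}\label{trapped}
0<v_\ell<\left(\frac{p+1}{2}\right)^{1/(p-1)}, \quad |v_\ell'|\leq\sqrt{L}\,v_\ell.
\end{equation}
In particular, Lemma \ref{lem.origin} applies if $\tau(\ell)=\infty$. We also put $\tau(0):=\infty$.

For $\ell\in[0,1)$ the plane curve $(1-v_\ell,v_\ell')$ starts from $(1-\ell,0)$ and avoids the origin. Let $\theta_\ell(s)$ be its continuous polar angle, with $\theta_\ell(-\infty)=0$. By Lemma \ref{lem.shoot}, $\theta_\ell$ depends continuously on $\ell$, uniformly on each half-line $(-\infty,S]$. Define
$$
\Theta(\ell):=\lim_{s\uparrow\tau(\ell)}\theta_\ell(s).
$$
When $\tau(\ell)=\infty$ the curve tends to $(1,0)$, so the limit exists and belongs to $2\pi\mathbb{Z}$. Clearly $\Theta(0)=0$.

\begin{lemma}\label{lem.angle}
The function $\Theta$ is continuous on $[0,1)$. If $\Theta(\ell)\in2\pi\mathbb{Z}$, then $\tau(\ell)=\infty$.
\end{lemma}

\begin{proof}
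Suppose that $\Theta(\ell)\in2\pi\mathbb{Z}$ and $\tau(\ell)<\infty$. At $s=\tau(\ell)$ we then have $v_\ell'=0$, $0\leq v_\ell<1$ and $H(v_\ell)=0$. So $(v_\ell,v_\ell')$ meets the equilibrium $(0,0)$, which is impossible.

We now prove continuity at $\ell_0\in[0,1)$. If $\tau(\ell_0)<\infty$, then $E_{\ell_0}$ changes sign at $\tau(\ell_0)$. Hence $\tau$ is continuous at $\ell_0$, and so is $\Theta$.

Let $\tau(\ell_0)=\infty$. Fix $\delta\in(0,1/2)$ and put
$$
\mu:=-H(\delta)>0, \quad \varepsilon:=\tfrac12\min\{\mu,A\delta\sqrt{\mu}\}.
$$
Since $(v_{\ell_0},v_{\ell_0}')\to(0,0)$, there is $S$ such that $a\geq A/2$ on $[S,\infty)$ and
$$
v_\ell(S)<\delta, \quad E_\ell(S)>-\varepsilon, \quad |\theta_\ell(S)-\Theta(\ell_0)|<\pi/2
$$
for $\ell=\ell_0$, and hence for all $\ell$ near $\ell_0$. Take such an $\ell>0$ and assume first that $\tau(\ell)>S$. On $[S,\tau(\ell))$ we have $-\varepsilon<E_\ell<0$. At the points of this interval where $\delta\leq v_\ell\leq2\delta$,
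$$
(v_\ell')^2=2(E_\ell-H(v_\ell))\geq2(\mu-\varepsilon)\geq\mu.
$$
By \eqref{energy}, a passage of $v_\ell$ from $\delta$ to $2\delta$ would raise the energy by at least
$$
\frac A2\int(v_\ell')^2\,ds\geq\frac A2\sqrt{\mu}\,\delta\geq\varepsilon,
$$
which is impossible. Thus $v_\ell<2\delta$ on $[S,\tau(\ell))$, and $|v_\ell'|\leq2\delta\sqrt L$ there by \eqref{trapped}. The curve $(1-v_\ell,v_\ell')$ therefore stays in the right half-plane, and
$$
|\Theta(\ell)-\Theta(\ell_0)|\leq\arctan\frac{2\delta\sqrt L}{1-2\delta}.
$$
If $\ell_0>0$, then $E_{\ell_0}(S)<0$, so $\tau(\ell)>S$ does hold for all $\ell$ near $\ell_0$. If $\ell_0=0$ and $\tau(\ell)\leq S$, we use instead the bound $|\Theta(\ell)|\leq\sup_{s\leq S}|\theta_\ell(s)|$, whose right-hand side tends to $0$ with $\ell$. As $\delta$ is arbitrary, $\Theta$ is continuous at $\ell_0$.
\end{proof}

\section{Counting oscillations. Proof of Theorems \ref{th.large} and \ref{th.small}}\label{sec.large}

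It remains to show that $\Theta(\ell)$ is large when $\ell$ is close to $1$.

\begin{lemma}\label{lem.osc}
Let $n\geq1$ be an integer, and assume that
\begin{equation}\label{cond}
A^2<4B, \qquad \text{or} \qquad A>4n \ \text{ and } \ B>2n(A-2n).
\end{equation}
Then there is a compact interval $I$ in which $v_\ell-1$ has at least $n+1$ zeros, for every $\ell\neq1$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
We first find a space $V\subset C_c^{\infty}(\real)$ of dimension $n+1$ on which
$$
Q(\varphi):=\int_{\real}\rho\left[(\varphi')^2-B\varphi^2\right]ds
$$
is negative definite.

Assume the second alternative in \eqref{cond}, and let $\Pi:=\mathrm{span}\{1,e^{2s},\dots,e^{2ns}\}$. The operator $\mathcal{L}\varphi:=-\rho^{-1}(\rho\varphi')'=-\varphi''+a\varphi'$ satisfies
$$
\mathcal{L}e^{2js}=2j(A-2j)e^{2js}-je^{2(j-1)s}.
$$
It thus acts on $\Pi$ by a triangular matrix, with eigenvalues
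$$
2j(A-2j)\leq2n(A-2n)<B, \quad 0\leq j\leq n.
$$
Since $A>4n$, the product of $\rho$ with any two elements of $\Pi$ decays exponentially at $\pm\infty$. Integration by parts gives $\int\rho\,\psi\mathcal{L}\varphi=\int\rho\,\psi'\varphi'$ on $\Pi$. So $\mathcal{L}$ is symmetric on $\Pi\subset L^2(\rho\,ds)$, and $Q$ is negative definite on $\Pi$. Let $\chi\in C_c^\infty(\real)$ equal $1$ near $0$. By dominated convergence and finite dimension, $V:=\chi(\cdot/R)\Pi$ has the required property for large $R$.

If instead $A^2<4B$, dilate a bump function to obtain $\psi\in C_c^{\infty}(\real)$ with $\int(\psi')^2<(B-A^2/4)\int\psi^2$. As $R\to\infty$,
$$
Q\left(e^{As/2}\psi(s-R)\right)\to\int_{\real}\left[(\psi')^2+\left(\frac{A^2}{4}-B\right)\psi^2\right]ds<0.
$$
We let $V$ be spanned by $n+1$ such functions, with large values of $R$ and disjoint supports.

Now let $I$ be a compact interval whose interior contains the supports of all elements of $V$. The function $y:=v_\ell-1$ solves
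$$
(\rho y')'+\rho G_\ell y=0, \quad G_\ell:=\int_0^1h'(1+ty)\,dt,
$$
and $G_\ell\to h'(1)=B$ uniformly on $I$ as $\ell\to1$. Hence, for $\ell\neq1$ close to $1$,
\begin{equation}\label{negative}
\int_I\rho\left[(\varphi')^2-G_\ell\varphi^2\right]ds<0 \quad \text{for all } \varphi\in V\setminus\{0\}.
\end{equation}
If $y$ had at most $n$ zeros in $I$, some $\varphi\in V\setminus\{0\}$ would vanish at all of them. These zeros are simple, so $\eta:=\varphi/y$ would be smooth on $I$ and zero near its endpoints. Integrating Picone's identity
$$
\rho\left[(\varphi')^2-G_\ell\varphi^2\right]=\rho y^2(\eta')^2+(\rho yy'\eta^2)'
$$
over $I$ would contradict \eqref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.large}]
We check \eqref{cond} with $n=2k$. By \eqref{coefs},
$$
B>(\sigma+2)A\geq4kA>4k(A-4k).
$$
Moreover, if $A^2\geq4B$, then $A^2>16kA$, so $A>8k$. Thus Lemma \ref{lem.osc} applies. Since $E_1\equiv H(1)<0$, we also have $\tau(\ell)>\max I$ for $\ell<1$ close to $1$. We can therefore fix $\ell_*\in(0,1)$ such that $v_{\ell_*}-1$ has at least $2k+1$ zeros before $\tau(\ell_*)$.

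For any $\ell\in(0,1)$, the zeros of $v_\ell-1$ are the points where $\theta_\ell\in\pi/2+\pi\mathbb{Z}$. At these points
$$
\theta_\ell'=\frac{(1-v_\ell)v_\ell''+(v_\ell')^2}{(1-v_\ell)^2+(v_\ell')^2}=1.
$$
Each such level is thus crossed at most once, and upwards, so the $i$-th zero occurs at the angle $(i-1/2)\pi$. In particular,
$$
\Theta(0)=0, \quad \Theta(\ell_*)>2k\pi.
$$
By Lemma \ref{lem.angle} and the intermediate value theorem, for each $j=1,\dots,k$ there is $\ell_j\in(0,\ell_*)$ with $\Theta(\ell_j)=2j\pi$, and then $\tau(\ell_j)=\infty$. By \eqref{trapped} and Lemma \ref{lem.origin},
$$
f_j(\xi):=U(\xi)v_{\ell_j}(-\ln\xi)
$$
is a positive solution of \eqref{SSODE} with $f_j(0)>0$ and $f_j'(0)=0$. Also $\xi^mf_j(\xi)\to\ell_jC(\sigma)\in(0,C(\sigma))$ as $\xi\to\infty$. Finally, $\Theta(\ell_j)=2j\pi$ shows that $f_j-U$ has exactly $2j$ zeros, so the $k$ profiles are different.
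\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
The preceding proof applies with $k=1$ once \eqref{cond} is checked for $n=2$. If $A^2\geq4B$, then $A>4(\sigma+2)\geq8$. Furthermore,
$$
B-4(A-4)=\frac{(6-\sigma)(\sigma+2)}{p-1}-\left[N(2-\sigma)-2(10-\sigma)\right],
$$
which is positive exactly when $p<p_L(\sigma)$.
\end{proof}

\noindent \textbf{Remark.} If $A^2<4B$, then \eqref{cond} holds for every $n$. The same argument then gives infinitely many profiles, in agreement with \cite{FT00}.

\section{Singular weights: proof of Theorem \ref{th.neg}}\label{sec.neg}

For $\sigma<0$ we use the solutions $v_\ell$ with $\ell>1$, and we stop them when $w$ leaves the strip $0<w<m$.

\begin{proof}[Proof of Theorem \ref{th.neg}]
We first check \eqref{cond} with $n=1$. The hypothesis $p<\overline{p_L}(\sigma)$ says that
$$
B-2(A-2)=\sigma(N-2)+4+\frac{4-\sigma^2}{p-1}>0.
$$
This suffices if $A>4$, and it gives $A^2<4B$ if $A=4$. The hypothesis on $N$ reads $(\sigma+2)(N+2)\geq8$, so for $A<4$ we have
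$$
4B=2(\sigma+2)(A+N-2)>\tfrac12(\sigma+2)(N+2)A\geq4A>A^2.
$$

Let $\ell>1$ and $v=v_\ell$. By \eqref{integral}, $v'<0$ as long as $v$ has stayed above $1$. Hence $-mv<v'<0$ near $s=-\infty$, locally uniformly in $\ell$. Let $(-\infty,\omega)$, $\omega=\omega(\ell)$, be the maximal interval on which these inequalities hold. On it, $0<w<m$, $v$ decreases, and $e^{ms}v$ is positive and increases. If $\omega<\infty$, then $v(\omega)>0$, and $\ell$ belongs to one of the disjoint sets
$$
\mathcal{A}:=\{\ell>1:\omega<\infty,\ w(\omega)=m\}, \quad \mathcal{C}:=\{\ell>1:\omega<\infty,\ w(\omega)=0\}.
$$

\emph{Both sets are open.} By Lemma \ref{lem.shoot} it suffices to show that $w'(\omega)\neq0$. For $\ell\in\mathcal{A}$ this holds because the zeros of $v'$ are simple. If $w(\omega)=w'(\omega)=0$, then \eqref{riccati} gives $Lv(\omega)^{p-1}=me^{-2\omega}/2$ and
$$
w''(\omega)=-r'(\omega)=\tfrac12\sigma me^{-2\omega}<0.
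$$
This contradicts $w>0$ on $(-\infty,\omega)$.

\emph{The set $\mathcal{A}$ is not empty.} For $\ell>1$ close to $1$, Lemma \ref{lem.osc} and Rolle's theorem give a zero of $v'$ in $I$, while $w>0$ on $(-\infty,\max I]$ by Lemma \ref{lem.shoot}. So $\ell\in\mathcal{A}$.

\emph{The set $\mathcal{C}$ is not empty.} For large $\ell$ define $S<0$ by $e^{2S}=\ell^{1-p}/(4L)$. Before $\omega$ we have $h(v)\leq L\ell^p$, so \eqref{kernel} and \eqref{integral} give
$$
v(s)\geq\ell-2L\ell^pe^{2s}\geq\ell/2 \quad \text{for } s\leq\min\{S,\omega\}.
$$
Since $e^{ms}v$ increases, it follows that
$$
v(s)\geq M_\ell:=\tfrac12\ell e^{mS}=\tfrac12(4L)^{-m/2}\ell^{-\sigma/2} \quad \text{for } s\leq\min\{0,\omega\},
$$
and $M_\ell\to\infty$ as $\ell\to\infty$. If $\omega\geq0$ and $\ell$ is large, then \eqref{riccati} yields
$$
w'\leq m(N-2)+\tfrac12me^2-LM_\ell^{p-1}<-m \quad \text{on } [-1,0],
$$
which is incompatible with $0\leq w\leq m$. Hence, for large $\ell$, we have $\omega<0$ and $v>1$ on $(-\infty,\omega]$. Then $v'(\omega)<0$, so $\ell\in\mathcal{C}$.

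As $(1,\infty)$ is connected, some $\ell>1$ has $\omega(\ell)=\infty$. For this $\ell$ we have $0<v<\ell$ and $|v'|<mv<\sqrt L\,v$ on $\real$, so Lemma \ref{lem.origin} gives $f(0)\in(0,\infty)$. The profile is decreasing because $w>0$, and $\xi^mf(\xi)\to\ell C(\sigma)>C(\sigma)$ as $\xi\to\infty$.
\end{proof}

\end{document}
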